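# Kronecker sets of positive dimension and transitivity on spaces of maps and continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akin, Auslander and Nagar proved that a map $f:X\to X$ is weakly mixing exactly when composition with $f$ is transitive on $C(K,X)$, where $K$ is a Cantor set. We determine how far this transitivity extends to domains of positive dimension. For a $k$-dimensional polyhedron $K$ and $d\ge3$, some homeomorphism of $S^d$ is transitive on $C(K,S^d)$ if and only if either $d\ge 2k+2$, or $d=2k+1$ and $H^k(K;\mathbb Z)=0$. A compact connected PL manifold of positive dimension has a map that is transitive on its hyperspace of continua if and only if its dimension is at least three. The Menger curve also has such a map. These results disprove the conjecture of Akin, Auslander and Nagar on components of transitive points of $2^X$, even for minimal $C^\infty$ diffeomorphisms of $S^3$.

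## 1. Introduction

A *compactum* is a nonempty compact metric space. For compacta $K$ and $X$, let $C(K,X)$ be the space of continuous maps with the uniform metric. Let $2^X$ and $\operatorname{Cont}(X)$ be the spaces of nonempty compact subsets and of subcontinua of $X$, with the Hausdorff metric. A continuous map $f:X\to X$ induces a map $f_*$ on each of these spaces, by $u\mapsto f\circ u$ or $A\mapsto f(A)$. We write $I=[0,1]$ and let $\mathfrak C$ be the Cantor set. Polyhedra are compact and nonempty.

A map $F$ is *transitive* if for all nonempty open $U,V$ there is $n\ge1$ with $F^nU\cap V\ne\emptyset$. It is *weakly mixing* if all its finite Cartesian powers are transitive. We call $f$ **$K$-transitive**, or **$K$-weakly mixing**, if $f_*$ has that property on $C(K,X)$.

### Previous results

The map $f_*$ is transitive on $2^X$ if and only if $f$ is weakly mixing (Bauer–Sigmund [BS], Banks [Ba], Peris [Pe]). Akin, Auslander and Nagar strengthened this as follows.

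**Theorem** ([AAN, Theorems 2.4 and 3.3, Corollary 3.4]). *For a perfect compactum $X$, a map $f$ is weakly mixing if and only if it is $\mathfrak C$-transitive. Equivalently, $f$ has a Kronecker set: a Cantor set $L\subset X$ such that $\{f^n|_L\}$ is dense in $C(L,X)$.*

They use Kronecker sets to study the transitive points of $2^X$. They construct one whose components are arcs, and these arcs shrink under iteration. In [AAN, §4] they conjecture that such shrinking always occurs.

**Conjecture.** *If $L$ is a transitive point of $(2^X,f_*)$, then the supremum of the diameters of the components of $f^n(L)$ tends to $0$.*

For connected sets, the known results are mostly negative. Acosta, Illanes and Méndez-Lango [AIM] showed that $f_*$ is never transitive on $\operatorname{Cont}(X)$ when $X$ is a dendrite, but is transitive for the shift on the Hilbert cube. Carvalho and Darji [CD, Theorem 2.11] excluded all continuum-wise expansive homeomorphisms in positive dimension. Recent work on $\operatorname{Cont}(X)$ for graph maps includes [JO]. I know of no earlier example of transitivity on $\operatorname{Cont}(X)$, or on $C(I,X)$, for a nondegenerate finite-dimensional Peano continuum $X$.

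### New results

Call a polyhedron $K$ of dimension $k$ **$d$-admissible** if
$$d\ge 2k+2,\qquad\text{or}\qquad d=2k+1\ \text{ and }\ H^k(K;\mathbb Z)=0 .$$

**Theorem A.** *Let $d\ge3$ and let $K$ be a polyhedron. The following are equivalent.*

1. *Some homeomorphism of $S^d$ is $K$-transitive.*
2. *Some $C^\infty$ diffeomorphism of $S^d$ is $K$-weakly mixing.*
3. *$K$ is $d$-admissible.*

*A single diffeomorphism is $K$-weakly mixing for all $d$-admissible polyhedra $K$ and for all compacta $K$ with $2\dim K+2\le d$. For odd $d$ it can be chosen minimal and uniquely ergodic.*

For example, a diffeomorphism of $S^3$ can be transitive on the space of paths, but no homeomorphism of $S^3$ is transitive on the space of loops.

**Theorem B.** *Let $M$ be a compact connected PL manifold of dimension $d\ge1$, possibly with boundary.*

1. *If $d\ge3$, then $M$ has a homeomorphism that is $K$-weakly mixing for every contractible polyhedron $K$ with $2\dim K<d$. It induces a weakly mixing map of $\operatorname{Cont}(M)$.*
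2. *If $K$ is a polyhedron with $2\dim K\ge d$, no continuous map of $M$ is $K$-transitive.*
3. *If $d\le2$, no continuous map of $M$ induces a transitive map of $\operatorname{Cont}(M)$.*

Outside the class of manifolds, dimension one is enough.

**Theorem C.** *The Menger curve has an $I$-weakly mixing homeomorphism. It induces a weakly mixing map on the hyperspace of continua.*

**Corollary D.** *Let $(X,f)$ be a system constructed in Theorem A, B(1) or C. Let $P=I$, or, if $X$ is a $d$-manifold, let $P=I^k$ with $1\le k<d/2$. There is a set $L\subset X$ homeomorphic to $P\times\mathfrak C$ such that:*

- *$\{f^n|_L:n\ge1\}$ is dense in $C(L,X)$;*
- *$L$ is a transitive point of $2^X$;*
- *every component $A$ of $L$ has a dense orbit in $\operatorname{Cont}(X)$.*

*In particular, $\limsup_n\operatorname{diam}f^n(A)=\operatorname{diam}X$ for every component $A$. So the conjecture fails on every compact connected PL manifold of dimension at least three, on the Menger curve, and for a minimal $C^\infty$ diffeomorphism of $S^3$.*

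We do not decide the conjecture on surfaces, or whether the cohomological condition is necessary for noninvertible maps.

The main geometric tool is Proposition 4.2. After small perturbations, it makes two given maps translates of each other in a chart that is disjoint from all its iterates. On spheres we combine this with the Anosov–Katok method [AK], in the Baire category form of Fathi and Herman [FH]. A general manifold has no circle action, so there we replace rotations by homeomorphisms that act properly on a large open set.

## 2. From maps to hyperspaces

Since $C(P,X)^r=C(P\times\{1,\dots,r\},X)$, a map is $P$-weakly mixing exactly when it is $K$-transitive for every finite disjoint union $K$ of copies of $P$.

The next lemma adapts the argument of [AAN]. It reduces Corollary D, and the assertions about hyperspaces in Theorems B(1) and C, to the assertions about spaces of maps.

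**Lemma 2.1.** *Let $X$ be a nondegenerate Peano continuum, $P$ a nondegenerate continuum, and $f$ a $P$-weakly mixing map of $X$. Then $f_*$ is weakly mixing on $\operatorname{Cont}(X)$, and there is $L\cong P\times\mathfrak C$ with the three properties in Corollary D.*

*Proof.* Images of paths are dense in $\operatorname{Cont}(X)$, and $P$ maps onto $I$. So $u\mapsto u(P)$ is a continuous equivariant map $C(P,X)\to\operatorname{Cont}(X)$ with dense image. This proves the first assertion.

Let $U,V\subset C(P\times\mathfrak C,X)$ be nonempty and open. A clopen partition of $\mathfrak C$ into $r$ pieces gives an invariant copy of $C(P,X)^r$ in $C(P\times\mathfrak C,X)$. By uniform continuity, this copy meets both $U$ and $V$ if the partition is fine enough. Hence $f$ is $(P\times\mathfrak C)$-transitive.

The space $C(P\times\mathfrak C,X)$ is Polish, so some $u$ has a dense forward orbit. For $x\ne y$, this orbit enters the nonempty open set $\{v:v(x)\neq v(y)\}$. Thus $u$ is injective, and its image $L$ has the first property.

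The map $v\mapsto v(L)$ sends $C(L,X)$ onto $2^X$, because $L$ maps onto $\mathfrak C$ and $\mathfrak C$ maps onto every compactum. For a component $A$ of $L$, some map $L\to I$ sends $A$ onto $I$. So $v\mapsto v(A)$ has dense image in $\operatorname{Cont}(X)$. Therefore $L$ and $A$ have dense orbits. Neither hyperspace has isolated points, so every tail of these orbits is dense too. ∎

## 3. Obstructions

**Lemma 3.1.** *Let $M$ be a compact $d$-manifold, $d\ge1$, and let $K$ be a polyhedron with $2\dim K\ge d$. No continuous map $f$ of $M$ is $K$-transitive.*

*Proof.* Write $d=a+b$ with $0\le a,b\le\dim K$. Choose disjoint cubes $A\cong[-1,1]^a$ and $B\cong[-1,1]^b$ in $K$, and a chart $\mathbb R^d\subset M$. By Tietze's theorem there is $u:K\to\mathbb R^d$ with $u(x)=(x,0)$ on $A$ and $u(y)=(0,y)$ on $B$.

For $u'$ near $u$, the map $(x,y)\mapsto u'(x)-u'(y)$ on $[-1,1]^d$ is near $(x,y)\mapsto(x,-y)$. It has a zero by Brouwer's theorem. Hence $f^nu'(A)\cap f^nu'(B)\ne\emptyset$ for all $n$. But the maps $v$ with $v(A)\cap v(B)=\emptyset$ form a nonempty open set. ∎

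**Lemma 3.2.** *Let $K$ be a polyhedron of dimension $k\ge1$ with $H^k(K;\mathbb Z)\ne0$. No homeomorphism $f$ of $S^{2k+1}$ is $K$-transitive.*

*Proof.* Suppose $f$ is $K$-transitive. Evaluation at a point of $K$ shows that $f$ is transitive. So there is an open ball $B$ with $B,fB,f^2B$ pairwise disjoint. For $i=1,2$, the set
$$D_i=\{u: u(K)\cap f^iu(K)=\emptyset\}$$
is nonempty, open, and invariant under $f_*^{\pm1}$. It is therefore dense.

For some prime $q$ we have $H^k(K;\mathbb Z/q)=H^k(K;\mathbb Z)\otimes\mathbb Z/q\ne0$. So $K$ has a simplicial $k$-cycle $z$ modulo $q$ in which some simplex $\sigma$ has coefficient $c\ne0$. For $u\in D_1$ consider the linking number
$$\lambda(u)=\operatorname{lk}\bigl(u(z),fu(z)\bigr)\in\mathbb Z/q .$$
It is locally constant, satisfies $\lambda(fu)=\pm\lambda(u)$, and vanishes when $u(K)\subset B$. Transitivity forces $\lambda\equiv0$ on $D_1$. We shall contradict this.

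By density and general position, choose a PL embedding $u\in D_1\cap D_2$ with $u(a_0)\in B$ and $u(a_1)\in fB$, where $a_0,a_1$ are interior points of $\sigma$. Put $A=u(K)$ and $\zeta=u(z)$. After moving $a_0$ slightly, choose a small $(k+1)$-disc $\Delta\subset B\setminus f^{-2}A$ that meets $A$ only at $u(a_0)$, transversally.

The open set
$$G=fB\setminus(fA\cup f^{-1}A)$$
is connected, because a closed set of dimension $k$ cannot separate a connected manifold of dimension $2k+1\ge k+2$. It contains $u(a_1)$ and $f(\partial\Delta)$. Also, $A\cup G$ is disjoint from $f(A\cup G)$.

Change $u$ on a small ball about $a_1$ in $\sigma$ by adding the sphere $f(\partial\Delta)$ along a path in $G$. The new map $u'$ has image in $A\cup G$, so $u'\in D_1$. The cycle $u'(z)$ is homologous in $A\cup G$ to $\zeta+c\,f(\partial\Delta)$. Thus
$$\lambda(u')-\lambda(u)=c\operatorname{lk}(f\partial\Delta,f\zeta)+c\operatorname{lk}(\zeta,f^2\partial\Delta)+c^2\operatorname{lk}(f\partial\Delta,f^2\partial\Delta).$$
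The first term is $\pm c^2\ne0$. The other two vanish, since the disc $f^2\Delta$ misses both $A$ and $f\Delta$. This is a contradiction. ∎

**Lemma 3.3.** *If $M$ is a compact connected manifold of dimension $1$ or $2$, no continuous map $f$ of $M$ induces a transitive map of $\operatorname{Cont}(M)$.*

*Proof.* Suppose otherwise. Considering continua contained in given open sets shows that $f$ is transitive. The set
$$E=\{A\in\operatorname{Cont}(M):A\cap f(A)\ne\emptyset\}$$
is closed, forward invariant and proper. So it has empty interior. We show that it nevertheless contains a neighbourhood of some arc $J$.

Choose $x\in\operatorname{int}M$ with a dense orbit and with $f(x)\in\operatorname{int}M$. Then $f(x)\ne x$. Also, $f$ is not constant on any neighbourhood of $x$, since otherwise the orbit of $x$ would be finite.

In dimension $1$, take an arc $J$ that contains $x$ and $f(x)$ as non-endpoints. Every continuum near $J$ contains both points, and so belongs to $E$.

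In dimension $2$, choose a chart $\mathbb R^2$ about $f(x)$ and a disc neighbourhood $B\subset\operatorname{int}M$ of $x$, disjoint from the chart, with $f(B)\subset(-1,1)^2$. Choose an arc $\alpha\subset B$ whose endpoints have distinct images. After changing coordinates inside the square, these images are $(\pm\frac12,0)$. Put $\beta=\{0\}\times[-2,2]$.

Every continuum near $f(\alpha)$ meets every continuum near $\beta$. Indeed, extend the first by horizontal segments, from points near $(\pm\frac12,0)$, to the left and right sides of $[-3,3]^2$. Extend the second by vertical segments, from points near $(0,\pm2)$, to the top and bottom. The extended continua must meet, and the added segments contain no intersection point.

Let $J$ be an arc containing $\alpha$ and $\beta$ away from its endpoints. Let $r$ be a retraction of a neighbourhood of $J$ onto $J$. If a continuum $A$ is close to $J$, then $r(A)\supset\alpha\cup\beta$, and $r$ moves the points of $A$ only slightly. Every map of a continuum onto an arc is weakly confluent [Na]: each subarc is the image of a subcontinuum. So $A$ has subcontinua $A_1,A_2$ with $r(A_1)=\alpha$ and $r(A_2)=\beta$. They are close to $\alpha$ and $\beta$. Hence $f(A_1)\cap A_2\ne\emptyset$, and $A\in E$. ∎

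These lemmas prove (1)⇒(3) in Theorem A, and parts (2) and (3) of Theorem B.

## 4. Charts disjoint from their translates

We use PL general position and the Whitney trick [RS, Chapter 5]. We also use the following theorem; see [Hu], and [Me] for a controlled version.

**Concordance implies isotopy.** *Let $P$ be a polyhedron and $N$ a PL manifold without boundary, with $\dim N-\dim P\ge3$. Suppose a PL embedding $F:P\times I\to N\times I$ satisfies*
$$F^{-1}(N\times\{i\})=P\times\{i\},\qquad F(x,i)=(j_i(x),i)\qquad(i=0,1).\tag{$*$}$$
*Then $j_0$ and $j_1$ are PL ambient isotopic.*

The next lemma is a version of classical unknotting theorems; compare Price [Pr] for Euclidean space. We need targets that are not simply connected, so we give a proof, using van Kampen's finger moves.

**Lemma 4.1.** *Let $N$ be a connected PL $d$-manifold without boundary, $d\ge3$, and let $P$ be a connected $d$-admissible polyhedron. If $j_0,j_1:P\to N$ are null-homotopic PL embeddings, then $\psi j_0=j_1$ for some PL homeomorphism $\psi$ of $N$.*

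*Proof.* If $d=3$, then $P$ is a tree. Match one vertex, and then proceed edge by edge. Suppose the embeddings agree on a subtree, and consider an edge attached to it at a vertex. Keeping the subtree fixed, shrink each image of this edge along itself to a short straight segment in a chart at that vertex. The directions of the two segments lie in a $2$-sphere from which the subtree removes finitely many points. This punctured sphere is connected, so one segment can be moved to the other while the subtree stays fixed.

Now let $d\ge4$ and $k=\dim P$. Then $d-k\ge3$, so it suffices to find an embedding satisfying $(*)$. A homotopy from $j_0$ to $j_1$ gives a PL map $F$ satisfying $(*)$, which we put in general position. If $d\ge2k+2$, it is an embedding.

There remains the case $d=2k+1$, $k\ge2$, $H^k(P;\mathbb Z)=0$. Triangulate $P$ and orient its $k$-simplices. The singularities of $F$ are finitely many transverse double points, with preimages interior to cells $\sigma\times I$, $\dim\sigma=k$.

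Since $F$ is null-homotopic, it has a lift $\tilde F$ to the universal cover $\tilde N\times I$, which we orient. Order the two preimages of each double point as $a\in\sigma\times I$ and $b\in\tau\times I$. Then $\tilde F(a)=\gamma\tilde F(b)$ for a deck transformation $\gamma$. Call $(\sigma,\tau,\gamma)$ the *type* of the double point. Its *sign* is the intersection sign of the corresponding sheets of $\tilde F(\sigma\times I)$ and $\gamma\tilde F(\tau\times I)$.

Given $\sigma$, $\gamma$ and an oriented $(k-1)$-simplex $\rho$, we can make the following move. Take a tiny $(k+2)$-disc transverse to $\gamma\tilde F(\rho\times I)$ at a generic point. Its boundary sphere meets $\gamma\tilde F(\tau'\times I)$ once for each $k$-simplex $\tau'$ having $\rho$ as a face. With a suitable orientation of the sphere, the signs are the incidence numbers $[\tau':\rho]$. The sphere has no other intersections with translates of $\tilde F(P\times I)$. Take the connected sum of $\tilde F(\sigma\times I)$ with this sphere along a thin tube in general position, and project to $N\times I$. The move keeps the old double points. It adds exactly one of type $(\sigma,\tau',\gamma)$ and sign $[\tau':\rho]$ for each such $\tau'$.

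Consider an original double point, of type $(\sigma,\tau,\gamma)$ and sign $s$. Since $H^k(P;\mathbb Z)=0$, every $k$-cochain is a coboundary. So
$$-s\,\tau^*=\delta(\rho_1^*+\dots+\rho_l^*)$$
for some oriented $(k-1)$-simplices $\rho_i$, possibly repeated. Make the moves for $(\sigma,\gamma,\rho_i)$, $1\le i\le l$. The original point and the new points together have total sign zero in each type. After doing this for every original point, we can group all double points into pairs of equal type and opposite sign.

For such a pair $(a,b),(a',b')$, join $a$ to $a'$ inside $\sigma\times I$ and $b$ to $b'$ inside $\tau\times I$. Use disjoint arcs that avoid the other double points. Their images form a circle. It lifts to a loop because the types agree, so it is null-homotopic. The ambient dimension is $2k+2\ge6$ and the image of $F$ has codimension $k+1\ge3$. The circle therefore bounds an embedded disc whose interior misses that image. Since the signs are opposite, the Whitney trick removes the pair without creating double points. Removing all pairs gives the required embedding. ∎

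Put $\xi=(1,0,\dots,0)\in\mathbb R^d$.

**Proposition 4.2.** *Let $p:\Omega\to N$ be a PL covering of connected PL $d$-manifolds without boundary, $d\ge3$. Let $K$ be $d$-admissible, and let $U,V\subset C(K,\Omega)$ be open sets, each containing a null-homotopic map. Then there are a PL embedding $e:\mathbb R^d\to\Omega$ and a map $w:K\to\mathbb R^d$ such that*
$$p\circ e\ \text{ is injective},\qquad e\circ w\in U,\qquad e\circ(w+\xi)\in V.$$
*Suppose in addition that the components of $K$ are contractible, and that $U$ and $V$ both meet $C(K,O)$ for a connected open set $O\subset\Omega$. Then $e$ can be chosen with image in $O$.*

*Proof.* Form a connected polyhedron $P$ from two disjoint copies of $K$ by joining their components with edges, in the pattern of a tree. Then $P$ is $d$-admissible.

By homotopy extension, null-homotopic maps in $U$ and $V$, placed on the two copies, extend to a null-homotopic map $j:P\to\Omega$. Since $2\dim P<d$, we can approximate $pj$ by a PL embedding and lift the approximation. So we may assume that $pj$ is a PL embedding and that the two restrictions of $j$ still lie in $U$ and $V$.

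Choose a PL embedding $w$ of $K$ in the ball of radius $1/3$ about $0$. By general position, $w$ on the first copy and $w+\xi$ on the second extend to a PL embedding $\hat w:P\to\mathbb R^d$. Let $c:\mathbb R^d\to N$ be a PL chart. Lemma 4.1 gives $\psi$ with $\psi c\hat w=pj$. Choose the lift $e$ of $\psi c$ for which $e\hat w$ and $j$ agree at one point. Since $P$ is connected, $e\hat w=j$. This proves the first assertion.

Under the additional hypotheses, $P$ is contractible and $j$ can be chosen with image in $O$. The local homeomorphism $p$ is injective on the compact set $j(P)$. It is therefore injective on a connected open neighbourhood $W\subset O$ of $j(P)$. The map $j$ is null-homotopic in $W$. Now repeat the previous paragraph for the identity covering of $W$. ∎

## 5. Spheres: proof of Theorem A

The implication (2)⇒(1) is trivial, and (1)⇒(3) was proved in Section 3. It remains to construct the diffeomorphism.

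View $S^d$ as the unit sphere in $\mathbb C^m$ or $\mathbb C^m\times\mathbb R$. Let $R_t$, $t\in\mathbb R/\mathbb Z$, multiply the complex coordinates by $e^{2\pi it}$. This action is free on a set $\Omega$, which is $S^d$ for odd $d$ and $S^d$ minus two points for even $d$. Put
$$\mathcal A=\overline{\{hR_th^{-1}:h\in\operatorname{Diff}^\infty(S^d),\ t\in\mathbb R/\mathbb Z\}}\subset\operatorname{Diff}^\infty(S^d).$$
With the $C^\infty$ topology this is a Baire space.

Let $K$ be $d$-admissible. For nonempty open $U,V\subset C(K,S^d)$, the set
$$\mathcal G(U,V)=\{f\in\mathcal A: f_*^nU\cap V\ne\emptyset\text{ for some }n\ge1\}$$
is open. We claim that it is dense. Since $h\mathcal G(U,V)h^{-1}=\mathcal G(h_*U,h_*V)$, it suffices to show that each rational rotation $R_{b/q}$ lies in the closure of each $\mathcal G(U,V)$.

Let $p:\Omega\to N=\Omega/\langle R_{1/q}\rangle$ be the quotient covering. Triangulate $N$ smoothly and lift the triangulation. Maps $K\to\Omega$ are dense in $C(K,S^d)$. They are null-homotopic in $\Omega$, because $\Omega$ is $(d-2)$-connected and $\dim K\le d-2$. So Proposition 4.2 provides $e$ and $w$. Let $D$ be a closed ball centred at $0$ that contains $w(K)$ and $w(K)+\xi$.

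A PL embedding of $\mathbb R^d$ in a smoothly triangulated $d$-manifold can be approximated, uniformly on compact sets, by smooth embeddings. This is Munkres' smoothing theorem [Mu, §§5–6]; its obstructions vanish because $\mathbb R^d$ is contractible. Apply it to $pe$ and lift. We may thus assume that $pe|_D$ is a smooth embedding, with $ew\in U$ and $e(w+\xi)\in V$.

Rescaling a small flow box of the circle action gives a smooth embedding $a:D\to\Omega$ and a number $\tau$ such that $pa$ is injective and
$$R_\tau a(x)=a(x+\xi)\qquad\text{whenever }x,\ x+\xi\in D.$$
These properties persist if we precompose $a$ with the reflection in the last coordinate. By the disc theorem [Hi, Chapter 8], for one of these two choices of $a$ there is a compactly supported smooth isotopy of $N$ carrying $pa$ to $pe|_D$.

Lift this isotopy, starting at the identity, and extend it by the identity over $S^d\setminus\Omega$. Composing its final map with a power of $R_{1/q}$ gives $h\in\operatorname{Diff}^\infty(S^d)$ with
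$$hR_{1/q}=R_{1/q}h,\qquad ha=e|_D .$$
Put $f_\alpha=hR_\alpha h^{-1}$. Then $f_\alpha\to R_{b/q}$ as $\alpha\to b/q$. For irrational $\alpha$, choose $n_i\to\infty$ with $n_i\alpha\to\tau$ modulo $1$. Then
$$f_\alpha^{n_i}\,e\,w=hR_{n_i\alpha}\,a\,w\longrightarrow h\,a(w+\xi)=e(w+\xi)\in V .$$
So $f_\alpha\in\mathcal G(U,V)$, which proves the claim.

There are countably many polyhedra up to homeomorphism, and each $C(K,S^d)$ has a countable base. By Baire's theorem, a generic $f\in\mathcal A$ is $K$-transitive for every $d$-admissible $K$. Finite disjoint unions of copies of $K$ are again admissible, so $f$ is $K$-weakly mixing.

Now let $K$ be a compactum with $2\dim K+2\le d$, and let $U,V\subset C(K,S^d)$ be nonempty and open. Any map $(u,v):K\to S^d\times S^d$ can be approximated by one that factors through a map $\pi:K\to P$, where $P$ is the nerve of a fine cover and $\dim P\le\dim K$. So for suitable $\pi$, the sets $U$ and $V$ have nonempty preimages under the continuous equivariant map
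$$C(P,S^d)\to C(K,S^d),\qquad v\mapsto v\circ\pi .$$
Since $f$ is $P$-transitive, it follows that $f$ is $K$-transitive. Applying this to disjoint unions gives weak mixing.

Finally, for odd $d$ the circle action is free. In that case the minimal uniquely ergodic diffeomorphisms are residual in $\mathcal A$ by the theorem of Fathi and Herman [FH]. Intersecting the two residual sets completes the proof. ∎

## 6. A criterion that needs no circle action

Let $X$ be a compactum and $\Omega\subset X$ an open set. A homeomorphism $g$ of $X$ that preserves $\Omega$ *acts properly on $\Omega$* if every compact $A\subset\Omega$ satisfies $g^nA\cap A=\emptyset$ for all large $|n|$. Then $\Omega\to\Omega/\langle g\rangle$ is a covering of a Hausdorff space. A set is *$g$-wandering* if its images under the powers of $g$ are pairwise disjoint.

Fix a homeomorphism $T$ of $X$ that acts properly on $\Omega$. Let $\mathcal P$ be the set of homeomorphisms of $X$ that act properly on $\Omega$ and agree with $T$ outside a compact subset of $\Omega$. In Section 7, $\Omega$ will be a PL manifold. There we also require the members of $\mathcal P$, and the maps $\varphi$ below, to be PL on $\Omega$.

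**Lemma 6.1.** *Let $g\in\mathcal P$, and let $\varphi$ be a homeomorphism of $X$ supported in a compact $g$-wandering set $W\subset\Omega$. Then $\varphi g\in\mathcal P$, and*
$$(\varphi g)^{2m}g^{-m}x=g^m\varphi x\qquad(x\in W,\ m\ge1).$$

*Proof.* The map $\varphi g$ carries $g^iW$ onto $g^{i+1}W$ and agrees with $g$ outside $\bigcup_ig^iW$. A compact $A\subset\Omega$ meets only finitely many of the sets $g^iW$. Let $A'$ be the union of $A$ and those sets. Then $(\varphi g)^nA'=g^nA'$ for all $n$, so $\varphi g$ acts properly. It differs from $g$ only on the compact set $g^{-1}W$, so $\varphi g\in\mathcal P$.

For $x\in W$ and $i\ge1$, the points $g^{-i}x$ and $g^i\varphi x$ lie outside $W$. This gives the formula. ∎

**Proposition 6.2.** *Let $K$ be a compactum, and assume the following.*

- **(H0)** *$C(K,\Omega)$ is dense in $C(K,X)$.*
- **(H1)** *Given $g\in\mathcal P$, $\varepsilon>0$ and nonempty open $U,V\subset C(K,\Omega)$, there are $g_1\in\mathcal P$ uniformly $\varepsilon$-close to $g$, an integer $m\ge1$, and a connected open $O\subset\Omega$ of diameter less than $\varepsilon$, such that $g_1^mU$ and $g_1^{-m}V$ both meet $C(K,O)$.*
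- **(H2)** *Given $g\in\mathcal P$, a connected open $O\subset\Omega$ and nonempty open $U,V\subset C(K,O)$, there are a compact $g$-wandering $W\subset O$, a homeomorphism $\varphi$ supported in $W$, and $u\in U$, with $u(K)\subset W$ and $\varphi u\in V$.*

*Then a generic element of the closure of $\mathcal P$ in $\operatorname{Homeo}(X)$ is $K$-transitive.*

*Proof.* With the uniform topology, $\operatorname{Homeo}(X)$ is Polish. By (H0) and Baire's theorem, it suffices to fix nonempty open $U,V\subset C(K,\Omega)$ and show that the open condition "$f^nU\cap V\ne\emptyset$ for some $n\ge1$" holds densely in $\mathcal P$.

Given $g$ and $\varepsilon$, apply (H1). Then apply (H2) to $g_1$ and the sets $g_1^mU\cap C(K,O)$ and $g_1^{-m}V\cap C(K,O)$. The map $f=\varphi g_1$ is $2\varepsilon$-close to $g$. By Lemma 6.1, $f\in\mathcal P$, and $f^{2m}$ carries $g_1^{-m}u\in U$ to $g_1^m\varphi u\in V$. ∎

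## 7. All manifolds: proof of Theorem B(1)

Let $d\ge3$. Let $K$ be a finite disjoint union of copies of a contractible polyhedron of dimension $k<d/2$. Then $K$ is $d$-admissible. We construct $X\cong M$, $\Omega$ and $T$, independently of $K$, and verify (H0)–(H2). Intersecting the resulting residual sets over the countably many $K$, and applying Lemma 2.1, proves the theorem.

### The initial map

Triangulate $M$ so that some $d$-simplex lies in $\operatorname{int}M$, and put $r=\lfloor d/2\rfloor$. Let $\Gamma$ be the $r$-skeleton. Let $\Gamma'$ be the subcomplex of the barycentric subdivision spanned by the barycentres of simplices of dimension greater than $r$. Then $\dim\Gamma'=d-r-1\le r$.

Every point outside $\Gamma\cup\Gamma'$ has a unique expression $(1-t)a+tb$, where $0<t<1$ and the points $a\in\Gamma$, $b\in\Gamma'$ lie in a common simplex of the subdivision. The points with $t=\frac12$ form the frontier $\Sigma$ of a regular neighbourhood of $\Gamma$. This is a compact PL $(d-1)$-manifold with $\partial\Sigma=\Sigma\cap\partial M$.

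Reparametrizing the segments $[a,b]$ by $[-\infty,\infty]$ gives a continuous surjection
$$\Phi:\Sigma\times[-\infty,\infty]\to M .$$
It maps the two ends onto $\Gamma$ and $\Gamma'$, and it maps $\Sigma\times\mathbb R$ homeomorphically onto their complement. So the formula $T\Phi(s,t)=\Phi(s,t+1)$ defines a homeomorphism of $M$.

Choose $s_0\in\Sigma$ whose segment $J=\Phi(\{s_0\}\times[-\infty,\infty])$ lies in $\operatorname{int}M$. The regular neighbourhoods of $J$ are balls, so $J$ is cellular and $X=M/J$ is homeomorphic to $M$. The map $T$ descends to $X$. From now on we regard $\Phi$ as a map into $X$. Put
$$\Omega=\operatorname{int}M\setminus(\Gamma\cup\Gamma'\cup J)\ \cong\ (\operatorname{int}\Sigma\setminus\{s_0\})\times\mathbb R ,$$
with the product PL structure. It is connected, since the removed polyhedra have codimension at least two. The map $T$ is PL on $\Omega$ and acts properly there.

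We need one observation.

**(E)** *For $g\in\mathcal P$ and compact $A\subset\Omega$, the maps $g^n|_A:A\to X$, $n\in\mathbb Z$, are uniformly equicontinuous.*

For $T$ this follows from the uniform continuity of $\Phi$. For general $g$, properness gives $n_0$ such that $g^n=T^{n-n_0}g^{n_0}$ and $g^{-n}=T^{-(n-n_0)}g^{-n_0}$ on $A$ for all $n\ge n_0$. This proves (E).

Also, for any map $w$ from a compactum to $\mathbb R^d$, there are a cube $Q$ containing its image and a PL isotopy $(\theta_s)_{s\in I}$ of $\mathbb R^d$, supported in $Q$, with
$$\theta_0=\mathrm{id},\qquad\theta_1w=w+\xi.\tag{$**$}$$

### Verification of (H0)

A map $K\to X$ can be perturbed to miss the point $J/J$ of the manifold $X$. It is then a map into $M\setminus J$. Push it off $\partial M$ using a collar. Then push it off $\Gamma\cup\Gamma'$ by general position, which applies because $k+r<d$.

### Verification of (H2)

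Apply the second part of Proposition 4.2 to the covering $\Omega\to\Omega/\langle g\rangle$. The resulting chart $e(\mathbb R^d)\subset O$ is $g$-wandering. With $Q$ and $\theta$ as in $(**)$, take $W=e(Q)$, $u=ew$ and $\varphi=e\theta_1e^{-1}$, extended by the identity.

### Verification of (H1)

Let $B\subset\operatorname{int}\Sigma$ be a small open ball about $s_0$, and put
$$O=\Phi\bigl((B\setminus\{s_0\})\times\mathbb R\bigr).$$
This set is open, and it is connected because $d-1\ge2$. Since $J$ has been collapsed, $\operatorname{diam}O<\varepsilon$ when $B$ is small. For small $B$ we also have $g=T$ on $O$, so $gO=O$.

Apply Proposition 4.2 to the covering $\Omega\to\Omega/\langle g\rangle$, the polyhedron $K\sqcup K$, and the open sets $U\times V$ and $C(K\sqcup K,O)$. All maps $K\sqcup K\to\Omega$ are null-homotopic, so its hypotheses hold. We obtain a $g$-wandering chart $e$ and a map $w$. With $Q$ and $\theta$ as in $(**)$,
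$$ew=(u,v)\in U\times V,\qquad e\theta_1w(K\sqcup K)\subset O .$$

We now spread the isotopy along the iterates of the chart. For an integer $m\ge1$ put
$$s_i=\begin{cases}|i|/m,&|i|\le m,\\ 2-|i|/m,&m\le|i|\le2m,\\ 0,&|i|\ge2m.\end{cases}$$
Define $h(g^ie(x))=g^ie(\theta_{s_i}x)$ for $x\in Q$ and $i\in\mathbb Z$, and let $h$ be the identity elsewhere. The sets $g^ie(Q)$ are disjoint, so $h$ is a homeomorphism. It is PL and compactly supported in $\Omega$. Hence $g_1=hgh^{-1}\in\mathcal P$.

Outside $\bigcup_ig^ie(Q)$ we have $g_1=g$. For $x\in Q$,
$$g_1(g^ie(x))=g^{i+1}e(\theta_{s_{i+1}}\theta_{s_i}^{-1}x),\qquad g(g^ie(x))=g^{i+1}e(x).$$
Since $|s_{i+1}-s_i|\le1/m$, the maps $\theta_{s_{i+1}}\theta_{s_i}^{-1}$ tend to the identity as $m\to\infty$, uniformly in $i$. By (E) applied to $e(Q)$, the map $g_1$ is $\varepsilon$-close to $g$ for large $m$.

Finally, $s_0=0$ and $s_{\pm m}=1$, so
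$$g_1^{\pm m}ew=g^{\pm m}e\theta_1w .$$
These maps have image in $g^{\pm m}O=O$. In particular, $g_1^mu$ and $g_1^{-m}v$ lie in $C(K,O)$. This proves (H1) and completes the proof of Theorem B. ∎

## 8. The Menger curve: proof of Theorem C

Let $\mu\subset[0,1]^3$ be the standard Menger sponge. A *$\mu$-manifold* is a separable metrizable space locally homeomorphic to open subsets of $\mu$. A closed subset is a *Z-set* if the identity can be approximated by maps whose images miss it. A *Z-embedding* is an embedding onto a Z-set. Being a Z-set is a local property, and it passes to closed subsets.

We use two theorems of Bestvina [Be]; see also [Ch, §4.1]. Let $Y$ be a $\mu$-manifold.

- **Approximation.** Every map from a compactum of dimension at most one to $Y$ can be approximated by Z-embeddings.
- **Unknotting.** Given a compact Z-set $Z\subset Y$ and an open cover $\mathcal U$ of $Y$, every Z-embedding $Z\to Y$ close enough to the inclusion extends to a homeomorphism of $Y$ that is $\mathcal U$-close to the identity.

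Put $\Omega=\bigcup_{z\in\mathbb Z^3}(\mu+z)$, and let $X=\Omega\cup\{\infty\}$ be its one-point compactification. Copies of $\mu$ in cubes with a common face meet in a Sierpiński carpet. The union of the copies outside $(-n,n)^3$ is connected, and these unions, with $\infty$ added, form a neighbourhood base at $\infty$. It follows that $X$ is a one-dimensional Peano continuum with no local cut points and no nonempty planar open subset. By Anderson's characterization [An], $X$ is a Menger curve.

Let $T$ be the translation by $(1,0,0)$, fixing $\infty$. It acts properly on $\Omega$. Let $K$ be a finite disjoint union of closed intervals, placed in $[0,\frac12)$. By Proposition 6.2 and Lemma 2.1, it suffices to verify (H0)–(H2) for every such $K$.

**(H0).** Since $\infty$ is not a local cut point of the Peano continuum $X$, paths can be perturbed to miss it.

**(H1).** Take $g_1=g$. Let $O$ be a small connected open neighbourhood of $\infty$, with $\infty$ removed. It is connected. By properness, $g^{m}A$ and $g^{-m}A$ lie in $O$ for any compact $A\subset\Omega$ and all large $m$.

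**(H2).** The set $O$ is path connected. So there is a path $j:I\to O$ for which the maps
$$u_s:K\to O,\qquad u_s(x)=j(x+s)\qquad(0\le s\le\tfrac12)$$
satisfy $u_0\in U$ and $u_{1/2}\in V$. Project $j$ to the $\mu$-manifold $\Omega/\langle g\rangle$, approximate by a Z-embedding, and lift. We may thus assume that $j$ is a Z-embedding with $g$-wandering image. Choose an open neighbourhood $Y$ of $j(I)$ whose closure $W$ is a compact $g$-wandering subset of $O$. Every $u_s$ is a Z-embedding into the $\mu$-manifold $Y$.

Cover $Y$ by the balls $B\bigl(y,\frac12\operatorname{dist}(y,X\setminus Y)\bigr)$, $y\in Y$. A homeomorphism of $Y$ that is close to the identity with respect to this cover extends by the identity to a homeomorphism of $X$.

Write $s\sim s'$ if a homeomorphism of $X$ supported in $W$ carries $u_s$ to $u_{s'}$. This is an equivalence relation on $[0,\frac12]$, and its classes are open by the unknotting theorem. Hence $0\sim\frac12$, which is (H2). This proves Theorem C. ∎

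Corollary D now follows from Theorems A, B and C by Lemma 2.1.

## References

[AAN] E. Akin, J. Auslander, A. Nagar, *Dynamics of induced systems*, Ergodic Theory Dynam. Systems 37 (2017), 2034–2059. Numbering follows arXiv:1412.2388.

[AIM] G. Acosta, A. Illanes, H. Méndez-Lango, *The transitivity of induced maps*, Topology Appl. 156 (2009), 1013–1033.

[AK] D. V. Anosov, A. B. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970), 1–35.

[An] R. D. Anderson, *One-dimensional continuous curves and a homogeneity theorem*, Ann. of Math. 68 (1958), 1–16.

[Ba] J. Banks, *Chaos for induced hyperspace maps*, Chaos Solitons Fractals 25 (2005), 681–685.

[Be] M. Bestvina, *Characterizing $k$-dimensional universal Menger compacta*, Mem. Amer. Math. Soc. 71 (1988), no. 380.

[BS] W. Bauer, K. Sigmund, *Topological dynamics of transformations induced on the space of probability measures*, Monatsh. Math. 79 (1975), 81–92.

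[CD] B. Carvalho, U. Darji, *Shadowing in the hyperspace of continua*, arXiv:2408.12688.

[Ch] A. Chigogidze, *Inverse Spectra*, North-Holland, 1996.

[FH] A. Fathi, M. Herman, *Existence de difféomorphismes minimaux*, Astérisque 49 (1977), 37–59.

[Hi] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[Hu] J. F. P. Hudson, *Concordance, isotopy, and diffeotopy*, Ann. of Math. 91 (1970), 425–448.

[JO] D. Jelić, P. Oprocha, *On limit sets and equicontinuity in the hyperspace of continua in dimension one*, arXiv:2602.23264.

[Me] S. A. Melikhov, *On maps with unstable singularities*, arXiv:math/0101047.

[Mu] J. Munkres, *Obstructions to the smoothing of piecewise-differentiable homeomorphisms*, Ann. of Math. 72 (1960), 521–554.

[Na] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[Pe] A. Peris, *Set-valued discrete chaos*, Chaos Solitons Fractals 26 (2005), 19–23.

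[Pr] T. M. Price, *Equivalence of embeddings of $k$-complexes in $E^n$ for $n\le 2k+1$*, Michigan Math. J. 13 (1966), 65–69.

[RS] C. P. Rourke, B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
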